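\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\D}{\mathcal D}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scl}{\operatorname{scl}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Rc}{R_{S^1}}
\newcommand{\Rs}{R_{\Sp}}
\newcommand{\Rh}{R_{\mathrm{Herm}}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{introtheorem*}{Theorem}
\theoremstyle{definition}
\newtheorem*{introdefinition*}{Definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Rotation numbers and stable commutator length in free groups}
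\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bavard duality expresses stable commutator length as a supremum over quasimorphisms. We show that in a free group this supremum cannot be restricted to rotation numbers. There are words for which every action on the circle, and every representation into a simple Hermitian Lie group of any rank, gives at most $\frac34+\delta$ of the true value. For a random word of length $N$, whose stable commutator length has order $N/\log N$, all circle actions have rotation number $O(\sqrt N\log N)$. In contrast, representations into the groups $\Sp(2n,\R)$ recover the stable commutator length of every word up to a logarithmic factor, and that of a random word up to a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Stable commutator length and rotation numbers}

Let $F$ be a free group of finite rank $k\geq2$ and let $w\in[F,F]$. If $\operatorname{cl}(w)$ is the least number of commutators with product $w$, the \emph{stable commutator length} of $w$ is $\scl(w)=\lim \operatorname{cl}(w^n)/n$. Calegari \cite{CalRat} proved that this number is rational and computable. By a theorem of Bavard \cite{Bav}, $2\scl(w)$ is the largest value taken at $w$ by a homogeneous quasimorphism of defect at most one. A quasimorphism realizing this value is called \emph{extremal} for $w$. Determining extremal quasimorphisms is a basic problem of the theory, and it is usually hard \cite{CL,Mar}.

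The classical geometric quasimorphisms are rotation numbers. An action of $F$ on the circle gives Poincar\'e's rotation number. A representation into a Hermitian Lie group such as $\Sp(2n,\R)$ gives the rotation number associated to the bounded K\"ahler class \cite{BG,BIW}. Once divided by the rank, the latter also has defect at most one. In both cases this is the Milnor--Wood inequality.

Rotation numbers are extremal in many situations. If $F$ is the fundamental group of a surface with boundary $w$, then every maximal representation in the sense of Burger, Iozzi and Wienhard \cite{BIW} is extremal for $w$. Calegari \cite{CalFaces} showed that the rotation number of a hyperbolic structure is extremal on a whole codimension one face of the unit ball of $\scl$. Further families were found by Calegari and Louwsma \cite{CL} and, using transfers from finite index subgroups, by Walker \cite{Wal}. The sharp bound $\scl(w)\geq\frac12$ for $w\neq1$, due to Duncan and Howie \cite{DH}, can be certified by circle actions \cite{Heu,CH}. Calegari and Walker \cite{CWzig} studied the largest rotation number of a word over circle actions with prescribed rotation numbers of the generators, and observed that it is bounded in terms of $\scl$.

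This leads to the question of the present paper: \emph{do rotation numbers compute stable commutator length in free groups?} We have not found an answer in the literature, either for the circle or for Hermitian groups.

\subsection{The results}

The question compares $\scl$ with three suprema.

\begin{introdefinition*} (see \ref{defR})
For $w\in[F,F]$ we denote by $\Rc(w)$, $\Rs(w)$ and $\Rh(w)$ the supremum of the absolute value of the normalized rotation number of $w$ over, respectively, all orientation preserving actions on the circle, all representations into $\Sp(2n,\R)$ for all $n$, and all representations into all simple Hermitian Lie groups.
\end{introdefinition*}

By Bavard duality
\[
\Rc(w)\leq2\scl(w),\qquad \Rs(w)\leq\Rh(w)\leq2\scl(w).
\]
Our first result answers the question in the negative, for all these targets at once.

\begin{introtheorem*} (see \ref{thmgap})
For every $\delta>0$ there is a nontrivial $W\in[F,F]$ such that
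\[
\max\{\Rc(W),\Rh(W)\}\leq\big(\tfrac34+\delta\big)\cdot2\scl(W).
\]
\end{introtheorem*}

The gap is uniform in the rank. Hence no convex combination or limit of rotation numbers is extremal for $W$, and the proof also excludes transfers (Remark \ref{remtransfer}). The main ingredient is an area estimate: in any Hermitian symmetric space, a closed polygon which runs along the edges of a good expander has at most about half of the area allowed by the Milnor--Wood inequality (Proposition \ref{proparea}).

For the circle the failure is generic and much larger. Calegari and Walker \cite{CWran} proved that a random element of $[F,F]$ of length $N$ has stable commutator length asymptotic to $\frac{\log(2k-1)}6\cdot\frac N{\log N}$.

\begin{introtheorem*} (see \ref{thmcircle})
There is $C=C(k)$ such that a random $w\in[F,F]$ of length $N$ satisfies $\Rc(w)\leq C\sqrt N\log N$ with probability $1-O(1/N)$.
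\end{introtheorem*}

Symplectic representations behave differently, because the Maslov index in high dimension can be prescribed with great freedom (Lemma \ref{lemtour}).

\begin{introtheorem*} (see \ref{thmlog} and \ref{thmsprandom})
Every nontrivial $w\in[F,F]$ satisfies
\[
\scl(w)\leq96\,(\log_2|w|+3)\,\Rs(w).
\]
Moreover there is $c=c(k)>0$ such that a random $w\in[F,F]$ of length $N$ satisfies $\Rs(w)\geq c\scl(w)$ with probability $1-O(1/N)$.
\end{introtheorem*}

Thus Bavard duality fails for symplectic rotation numbers, but holds up to a logarithm, while for the circle it fails by a power of the length. We do not decide whether the logarithm can be replaced by a constant for all words.

\subsection{Organization of the paper}
Section \ref{secprelim} fixes normalizations and states the results that we quote. Section \ref{secpolygons} contains the area estimate for polygons, which is applied in Section \ref{secwords} to construct the word $W$. Section \ref{seccircle} treats random words and circle actions. In Section \ref{secsymplectic} we build symplectic representations from configurations of Lagrangians and prove the lower bounds. Section \ref{secdiscussion} discusses what remains open.

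\section{Preliminaries}\label{secprelim}

We fix a basis of $F$ and denote by $S$ the set of the $2k$ basis elements and their inverses. The word length is $|\cdot|$.

\subsection{Quasimorphisms}
The \emph{defect} of $q:F\to\R$ is $D(q)=\sup_{g,h}|q(g)+q(h)-q(gh)|$. If it is finite, the \emph{homogenization} $\psi(g)=\lim q(g^n)/n$ exists, is invariant under conjugation, and satisfies
\begin{equation}\label{eqhom}
|\psi-q|\leq D(q),\qquad D(\psi)\leq2D(q),
\end{equation}
see \cite[Chapter 2]{CalBook}. Bavard duality \cite{Bav} states that for $w\in[F,F]$
\begin{equation}\label{eqbav}
2\scl(w)=\sup\{\psi(w)\mid \psi\text{ homogeneous},\ D(\psi)\leq1\}.
\end{equation}

\subsection{The rotation number of a cocycle}
An \emph{area cocycle} on a set $Z$ is an alternating function $\beta:Z^3\to[-1,1]$ satisfying the cocycle identity. Suppose that $F$ acts on $Z$ preserving $\beta$, and fix $o\in Z$. Since $H^2(F;\R)=0$, there is $q:F\to\R$ with
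\begin{equation}\label{eqq}
q(g)+q(h)-q(gh)=\tfrac12\,\beta(o,go,gho).
\end{equation}
We denote by $\rot_\beta$ the homogenization of $q$. By \eqref{eqhom} it has defect at most one. Its restriction to $[F,F]$ depends only on the bounded cohomology class defined by $\beta$.

The \emph{area} of a cyclic sequence $z_1,\dots,z_m$ in $Z$, with $z_{m+1}=z_1$, is
\[
\Area_\beta(z_1,\dots,z_m)=\sum_{i=1}^m\beta(z_1,z_i,z_{i+1}).
\]
If $\beta(x,y,z)=\varphi(x,y)+\varphi(y,z)-\varphi(x,z)$ for some function $\varphi$, the area equals $\sum_i\varphi(z_i,z_{i+1})$.

The first example is the \emph{orientation cocycle} on $S^1$. It takes the values $\pm1$ on triples of distinct points and $0$ on the other triples. In this case $\rot_\beta$ coincides on $[F,F]$, up to sign, with the translation number of a lift of the action to $\R$, see \cite{Ghys,BG}.

\subsection{Bounded symmetric domains}\label{secdomains}
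Let $G$ be a connected simple Lie group of Hermitian type with finite center. Its symmetric space is a circular bounded domain $\D$ of some rank $r$, centered at $0$. We use the \emph{generic norm} $h(z,w)$ of $\D$, a polynomial in $z$ and $\bar w$ with the following properties \cite{Loos,FK}.
\begin{enumerate}
\item[(h1)] We have $h(w,z)=\overline{h(z,w)}$. The function $h$ has no zero on $\D\times\overline\D$, and $h(z,z)$ is positive on $\D$ and vanishes on $\partial\D$.
\item[(h2)] The polynomial $t\mapsto h(tz,w)=1-t\langle z,w\rangle+\cdots$ has degree at most $r$. Here $\langle\cdot,\cdot\rangle$ is a Hermitian inner product with $\langle z,z\rangle\leq r$ on $\D$.
\item[(h3)] The function $H(z,w)=h(z,z)h(w,w)/|h(z,w)|^2$ is $G$-invariant.
\end{enumerate}
For $G=\Sp(2n,\R)$ the domain is the Siegel disc, $r=n$ and $h(z,w)=\det(\Id-z\bar w)$.

Using the continuous branch of the argument which vanishes at $(0,0)$, we put
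\[
\varphi(z,w)=\frac2{\pi r}\arg h(z,w),\qquad \beta_\D(x,y,z)=\varphi(x,y)+\varphi(y,z)+\varphi(z,x).
\]
Up to sign, $\pi r\,\beta_\D$ is the K\"ahler area of a geodesic triangle, for the metric of minimal holomorphic sectional curvature $-1$. It is $G$-invariant and $|\beta_\D|\leq1$, by Domic--Toledo \cite{DT} and Clerc--{\O}rsted \cite{CO}. Hence $\beta_\D$ is an area cocycle.

\begin{definition}\label{defR}
Let $w\in[F,F]$. We define $\Rc(w)$ as the supremum of $|\rot_\beta(w)|$ over all homomorphisms $F\to\mathrm{Homeo}^+(S^1)$, where $\beta$ is the orientation cocycle. We define $\Rh(w)$ as the supremum of $|\rot_{\beta_\D}(w)|$ over all $G$ as above and all homomorphisms $F\to G$. Restricting to the groups $G=\Sp(2n,\R)$, $n\geq1$, defines $\Rs(w)$.
\end{definition}

\subsection{Lagrangians and the Maslov index}
For a real symmetric $n\times n$ matrix $A$, let $\sgn A\in[-1,1]$ be its signature divided by $n$. Let $L_A\subset\R^{2n}$ be the Lagrangian given by the graph of $A$, and let $L_\infty$ be the vertical Lagrangian. We denote by $\tau$ the Maslov index divided by $n$ \cite{LV}. It is an $\Sp(2n,\R)$-invariant area cocycle on the space of Lagrangians, it is locally constant on pairwise transverse triples, and we choose its sign so that
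\[
\tau(L_\infty,L_A,L_B)=\sgn(B-A).
\]
On a direct sum of symplectic spaces of equal dimension, $\tau$ is the average of the cocycles of the summands. The cocycles $\tau$ and $\beta_\D$ define the same bounded class up to sign \cite{BG,CO}, so $\Rs$ can be computed with $\tau$.

\subsection{Random words}
For even $N$, a \emph{random $w\in[F,F]$ of length $N$} is a uniformly chosen reduced word of length $N$ lying in $[F,F]$. Implicit constants may depend on $k$. We quote two results.

\begin{thm}[Sharp \cite{Sharp}]\label{thmsharp}
For even $N\to\infty$, the proportion of reduced words of length $N$ which lie in $[F,F]$ is asymptotic to a positive constant times $N^{-k/2}$.
\end{thm}

\begin{thm}[Calegari--Walker \cite{CWran}]\label{thmCW}
For every $\epsilon>0$ and $A>1$, a random $w\in[F,F]$ of length $N$ satisfies $\big|\scl(w)\frac{\log N}N-\frac{\log(2k-1)}6\big|\leq\epsilon$ with probability $1-O(N^{-A})$.
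\end{thm}

\section{Area of closed polygons}\label{secpolygons}

A closed polygon with $m$ sides has area at most $m-2$. In this section we show that the area is at most about $m/2$ when the polygon visits its vertices according to a good expander. The bound does not depend on the symmetric space.

\subsection{Centered configurations}
We first compare $\varphi$ with the inner product.

\begin{lem}\label{lempoint}
Let $\kappa=\frac12+\frac i\pi$. For all $z,w\in\D$ we have
\[
\varphi(z,w)\leq\frac12+\frac1r\operatorname{Re}\big(\kappa\langle z,w\rangle\big).
\]
\end{lem}

\begin{proof}
We claim that for $|\lambda|<1$
\begin{equation}\label{eqdisc}
\tfrac2\pi\arg(1-\lambda)\leq\tfrac12+\operatorname{Re}(\kappa\lambda).
\end{equation}
Both sides are bounded harmonic functions, so it suffices to compare their boundary values at $\lambda=e^{-it}$, $0<t<2\pi$. There the left side is $1-t/\pi$, and the inequality reads
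\[
u(t):=t+\sin t-\tfrac\pi2(1-\cos t)\geq0 .
\]
We have $u(0)=u(\pi)=0$ and $u'(t)=2\cos\frac t2\,\big(\cos\frac t2-\frac\pi2\sin\frac t2\big)$. So $u$ first increases and then decreases on $[0,\pi]$, and it increases on $[\pi,2\pi]$. This proves \eqref{eqdisc}.

By (h2) we can write $h(tz,w)=\prod_{j=1}^r(1-t\lambda_j)$ with $\sum\lambda_j=\langle z,w\rangle$. Since $tz\in\D$ for $|t|\leq1$, (h1) gives $|\lambda_j|<1$. Hence $\arg h(z,w)=\sum\arg(1-\lambda_j)$, and we average \eqref{eqdisc} over $j$.
\end{proof}

The next lemma is a version of the classical barycenter normalization, compare \cite{DE}.

\begin{lem}\label{lemcenter}
For every finite family $(z_x)$ in $\D$ there is $g\in G$ with $\sum_x gz_x=0$.
\end{lem}

\begin{proof}
By (h1) the function $w\mapsto-\sum_x\log H(z_x,w)$ tends to $+\infty$ at $\partial\D$, so it has a minimum. By (h3), after moving the family by some $g\in G$, the minimum is at $w=0$. Near $0$ the function equals a constant plus $-2\operatorname{Re}\langle\sum_x gz_x,w\rangle+O(|w|^2)$. The linear term must vanish.
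\end{proof}

\subsection{Tours}
We describe the order in which our polygons visit their vertices.

\begin{definition}\label{deftour}
Let $\epsilon>0$, let $K\geq1$ be an integer and let $p$ be a prime. A family $\sigma_1,\dots,\sigma_d\in\Z/p$ is \emph{$(\epsilon,K)$-admissible} if
\begin{enumerate}
\item[(a)] $\big|\frac1d\sum_{l}e^{2\pi ij\sigma_l/p}\big|\leq\epsilon$ for every nonzero $j\in\Z/p$;
\item[(b)] no nonempty sum of fewer than $3K$ of the $\sigma_l$, with repetitions allowed, is zero.
\end{enumerate}
The associated \emph{tour} is the cyclic sequence $x_1,\dots,x_m$ of length $m=pd$ given by
\[
0,\sigma_1,2\sigma_1,\dots,(p-1)\sigma_1,\ 0,\sigma_2,\dots,(p-1)\sigma_2,\ \dots,\ 0,\sigma_d,\dots,(p-1)\sigma_d .
\]
\end{definition}

The consecutive pairs $(x_i,x_{i+1})$ of the tour are exactly the pairs $(x,x+\sigma_l)$, indexed by $x\in\Z/p$ and $1\leq l\leq d$. Admissible families exist by the argument of Alon and Roichman \cite{AR}.

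\begin{lem}\label{lemadm}
Given $\epsilon$ and $K$, an $(\epsilon,K)$-admissible family exists for every large prime $p$.
\end{lem}

\begin{proof}
Take $d=\lceil(\log p)^2\rceil$ and choose the $\sigma_l$ independently and uniformly. By Hoeffding's inequality, applied to real and imaginary parts, (a) fails with probability at most $4p\,e^{-d\epsilon^2/4}$. For $p>3K$ each of the sums in (b) is uniformly distributed, so (b) fails with probability at most $(d+1)^{3K}/p$. Both bounds tend to zero.
\end{proof}

\begin{prop}\label{proparea}
Let $x_1,\dots,x_m$ be the tour of an $(\epsilon,K)$-admissible family. Let $(Z,\beta)$ be either $(\D,\beta_\D)$ or the circle with its orientation cocycle. Then every family $(z_x)_{x\in\Z/p}$ in $Z$ satisfies
\begin{equation}\label{eqarea}
|\Area_\beta(z_{x_1},\dots,z_{x_m})|\leq\big(\tfrac12+\epsilon\big)m .
\end{equation}
\end{prop}

\begin{proof}
Let $Z=\D$. By Lemma \ref{lemcenter} we may assume $\sum_xz_x=0$. The operator $(Tz)_x=\frac1d\sum_lz_{x+\sigma_l}$ is diagonalized by the characters of $\Z/p$. By (a) its norm on families with sum zero is at most $\epsilon$. Therefore
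\[
\Big|\sum_{x,l}\langle z_x,z_{x+\sigma_l}\rangle\Big|\leq\epsilon d\sum_x\langle z_x,z_x\rangle\leq\epsilon rm .
\]
The area is $\sum_{x,l}\varphi(z_x,z_{x+\sigma_l})$. Since $|\kappa|<1$, Lemma \ref{lempoint} bounds it above by $(\frac12+\epsilon)m$. Its negative is $\sum_{x,l}\varphi(z_{x+\sigma_l},z_x)$, which is bounded in the same way.

Now let $Z=S^1$ be the boundary of the unit disc $\D$. If the $z_x$ are distinct, the orientation of a triple is, up to a global sign, the limit of $\beta_\D(tz_x,tz_y,tz_{y'})$ as $t\to1$. So \eqref{eqarea} follows from the first case. If some of the $z_x$ coincide, we separate each group of equal points slightly, once in some order and once in the reverse order. The orientation of each triple in the original family is the average of its orientations in the two new families, and \eqref{eqarea} follows again.
\end{proof}

\section{Words without extremal rotation numbers}\label{secwords}

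In this section we turn a tour into a word. Condition (a) will make all its rotation numbers small, and condition (b) will make its stable commutator length large.

\subsection{The word associated to a tour}
Let $F_2=\langle a,b\rangle$. Let $x_1,\dots,x_m$ be the tour of an $(\epsilon,K)$-admissible family. We regard each $x_i$ as an integer in $\{0,\dots,p-1\}$, so that $x_1=x_{m+1}=0$. We put
\[
w=\prod_{i=1}^m b^{x_i}ab^{-x_i}=ab^{k_1}ab^{k_2}\cdots ab^{k_m},\qquad W=w\,a^{-m}\in[F_2,F_2],
\]
where $k_i=x_{i+1}-x_i$. Each $k_i$ is congruent modulo $p$ to one of the $\sigma_l$.

\subsection{Upper bound for rotation numbers}

\begin{prop}\label{propupper}
Suppose that $F_2$ acts on a set $Z$ preserving an area cocycle $\beta$, and that \eqref{eqarea} holds for every family in $Z$. Then
\[
|\rot_\beta(W)|\leq\big(\tfrac34+\tfrac\epsilon2\big)m+2 .
\]
\end{prop}

\begin{proof}
The hypothesis also holds for $-\beta$, so it suffices to bound $\psi=\rot_\beta$ from above. Let $q$ be as in \eqref{eqq}, so that $D(q)\leq\frac12$ and $|\psi-q|\leq\frac12$. Put $\Phi(g,h)=q(g^{-1}h)$. Then
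\[
\Phi(g,h)+\Phi(h,h')-\Phi(g,h')=\tfrac12\beta(go,ho,h'o).
\]
Applying \eqref{eqarea} to the family $z_x=b^xa^jo$, $0\leq x<p$, we obtain for every $j$
\begin{equation}\label{eqsumPhi}
\sum_{i=1}^m\Phi(b^{x_i}a^j,b^{x_{i+1}}a^j)\leq\big(\tfrac14+\tfrac\epsilon2\big)m .
\end{equation}

Fix $M\geq1$ and define $Q(g)=\frac1M\sum_{j=0}^{M-1}q(ga^j)$. We have
\begin{equation}\label{eqstepa}
Q(ga)-Q(g)=\frac{q(ga^M)-q(g)}M\leq\psi(a)+\frac1M .
\end{equation}
The defect bound gives $q(gb^ya^j)\leq q(gb^xa^j)+\Phi(b^xa^j,b^ya^j)+\frac12$. Averaging over $j$,
\begin{equation}\label{eqstepb}
Q(gb^y)\leq Q(gb^x)+\frac12+\frac1M\sum_{j=0}^{M-1}\Phi(b^xa^j,b^ya^j).
\end{equation}
Let $w_i$ be the product of the first $i$ factors $b^{x_i}ab^{-x_i}$ of $w$. Then $w_ib^{x_i}=w_{i-1}b^{x_i}a$. We pass from $w_{i-1}b^{x_i}$ to $w_ib^{x_i}$ using \eqref{eqstepa}, and from there to $w_ib^{x_{i+1}}$ using \eqref{eqstepb}. Summing over $i$ and using \eqref{eqsumPhi} gives
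\[
Q(w)-Q(1)\leq m\Big(\psi(a)+\frac1M+\frac34+\frac\epsilon2\Big).
\]
On the other hand $Q(w)-Q(1)\geq q(w)-\frac12\geq\psi(w)-1$. Letting $M\to\infty$ we get $\psi(w)-m\psi(a)\leq(\frac34+\frac\epsilon2)m+1$. Finally $\psi(W)\leq\psi(w)-m\psi(a)+1$.
\end{proof}

\subsection{Lower bound for stable commutator length}
We use a counting quasimorphism in the style of Brooks \cite{Brooks} and Rolli \cite{Rolli}. Its weights come from the following function.

\begin{lem}\label{lemf}
There is an odd function $f:\Z/p\to[-1,1]$ such that $f(\sigma_l)=1-\frac1K$ for all $l$, and $|f(x)+f(y)+f(z)|\leq1$ whenever $x+y+z=0$.
\end{lem}

\begin{proof}
For $x\neq0$ let $\ell(x)$ be the least number of terms $\sigma_l$ with sum $x$, and put $\eta(x)=\max\{1-\ell(x)/K,0\}$. Define $f(0)=0$ and $f(x)=\eta(x)-\eta(-x)$. By (b) we have $\ell(-\sigma_l)\geq K$, so $f(\sigma_l)=1-\frac1K$.

Let $x+y+z=0$. Since $f$ is odd, it suffices to bound $f(x)+f(y)+f(z)$ from above, and we may assume that $x,y,z$ are nonzero. By (b), $\eta$ is not positive at all three points. If it is positive at no more than one of them, the sum is at most $1$. If it is positive exactly at $x$ and $y$, then $\ell(-z)\leq\ell(x)+\ell(y)$ gives $\eta(-z)\geq\eta(x)+\eta(y)-1$. The sum is then at most $\eta(x)+\eta(y)-\eta(-z)\leq1$.
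\end{proof}

\begin{prop}\label{proplower}
We have $2\scl(W)\geq\big(1-\frac1{2K}\big)m-1$.
\end{prop}

\begin{proof}
Consider the Bass--Serre tree with vertex set $F_2/\langle b\rangle$ and edge set $F_2$, where the edge $g$ goes from $g\langle b\rangle$ to $ga\langle b\rangle$. At the vertex $\langle b\rangle$ the outgoing edges are $x^+=b^x$ and the incoming edges are $x^-=b^xa^{-1}$, for $x\in\Z$. We give a weight to each ordered pair of distinct edges at this vertex:
\[
\phi(x^-,x^+)=-1,\qquad\phi(x^+,x^-)=1,\qquad\phi(x^\pm,y^\pm)=f(y-x)\quad(x\neq y),
\]
where the last formula holds for all four choices of signs. This weight is antisymmetric and invariant under $b$, so it extends to an invariant weight at all vertices. For distinct edges $e,e',e''$ at a vertex we have
\begin{equation}\label{eqtripod}
|\phi(e,e')+\phi(e',e'')+\phi(e'',e)|\leq1 .
\end{equation}
Indeed, if two of the edges are $x^-$ and $x^+$ the sum is $\pm1$, and otherwise Lemma \ref{lemf} applies.

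Let $q(g)$ be half the sum of the weights of the turns made by the geodesic from the midpoint of the edge $1$ to the midpoint of the edge $g$. In $q(g)+q(h)-q(gh)$ all turns cancel, except possibly three at the center of a tripod. By \eqref{eqtripod} we get $D(q)\leq\frac12$, so the homogenization $\psi$ has defect at most one.

The geodesic to $a^n$ makes $n$ turns of type $(0^-,0^+)$, so $\psi(a)=-\frac12$. The geodesic to $w^n$ makes the turns of type $(0^-,k_i^+)$, each $n$ times, so $\psi(w)=\frac m2(1-\frac1K)$. Hence $\psi(W)\geq\psi(w)-m\psi(a)-1=(1-\frac1{2K})m-1$, and we conclude by \eqref{eqbav}.
\end{proof}

\begin{thm}\label{thmgap}
For every $\delta>0$ there is a nontrivial $W\in[F,F]$ such that
\[
\max\{\Rc(W),\Rh(W)\}\leq\big(\tfrac34+\delta\big)\cdot2\scl(W).
\]
\end{thm}

\begin{proof}
Choose $\epsilon$ small, then $K$ large, and then $p$ large as in Lemma \ref{lemadm}. For $F=F_2$ the result follows from Propositions \ref{proparea}, \ref{propupper} and \ref{proplower}. In general $F_2$ is a retract of $F$, so the three quantities are the same in $F_2$ and in $F$.
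\end{proof}

\begin{remark}\label{remtransfer}
Inequality \eqref{eqarea} is preserved by averaging cocycles, so Proposition \ref{propupper} has further applications. It covers products of domains, with a convex combination of the cocycles $\pm\beta_\D$ of the factors. It also covers transfers. If a finite index subgroup $F'<F_2$ acts on $(Z,\beta)$, then $F_2$ acts on the set of $F'$-equivariant maps $F_2\to Z$. It preserves the cocycle obtained by averaging $\beta$ over $F'\backslash F_2$, and this cocycle satisfies \eqref{eqarea} whenever $\beta$ does.
\end{remark}

\section{Circle actions and random words}\label{seccircle}

In this section we bound the rotation number of a random word simultaneously for all circle actions. We first choose coordinates in which the orbit of a point under the random walk is a martingale, following Deroin, Kleptsyn, Navas and Parwani \cite{DKNP}. We then approximate the action from above by monotone step maps, as in \cite{CWzig}, and apply chaining to these approximations.

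\subsection{Harmonic actions}

\begin{definition}
An action of $F$ on $\R$ by increasing homeomorphisms commuting with $y\mapsto y+1$ is \emph{harmonic} if $|s(y)-y|\leq2$ and $\sum_{s\in S}(s(y)-y)=0$ for all $s\in S$ and $y\in\R$.
\end{definition}

\begin{lem}\label{lemharm}
For $w\in[F,F]$ we have $\Rc(w)\leq1+\sup w(0)$, where the supremum is taken over harmonic actions.
\end{lem}

\begin{proof}
Reversing the orientation changes the sign of translation numbers, and the translation number of a map $g$ is at most $g(0)+1$. It therefore suffices to show that every circle action has the same translation numbers on $[F,F]$ as some harmonic action.

Let $\nu$ be a probability measure on $S^1$ with $\nu=\frac1{|S|}\sum_ss_*\nu$. If $\nu$ has atoms, those of largest mass form a finite invariant set. The translation number is then a homomorphism and vanishes on $[F,F]$, as it does for the trivial action.

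Otherwise, lift the action and $\nu$ to $\R$, and let $u:\R\to\R$ be a distribution function of the lifted measure. It is continuous and nondecreasing, and $u(x+1)=u(x)+1$. By stationarity, $\frac1{|S|}\sum_su(sx)-u(x)$ is a constant $c$, and $u(x)=u(y)$ implies $u(sx)=u(sy)$. So there is an action by homeomorphisms $\bar s$ with $\bar s\circ u=u\circ s$. It has the same translation numbers, and $\frac1{|S|}\sum_s(\bar s(y)-y)=c$ for all $y$.

The integrals of $\bar s(y)-y$ and $\bar s^{-1}(y)-y$ over $[0,1]$ are opposite, so $c=0$. Finally we change the lifts of the basis elements so that $\bar s(0)\in[0,1)$. This gives $|\bar s(y)-y|\leq2$ for all $s\in S$.
\end{proof}

\subsection{Rounded actions}
Fix a harmonic action and let $K$ be a power of $2$. For $s\in S$ we define the nondecreasing map
\[
s^{[K]}:\tfrac1K\Z\to\tfrac1K\Z,\qquad s^{[K]}(y)=\lceil Ks(y)\rceil/K .
\]
We call the family $(s^{[K]})_{s\in S}$ a \emph{rounding of level $K$}. The rounding of level $2K$ determines that of level $K$.

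The map $s^{[K]}$ is determined by its value at $0$, for which there are at most $4K+1\leq5^K$ choices, and by $K$ nonnegative increments with sum $1$, for which there are at most $4^K$ choices. Hence, as the harmonic action varies,
\begin{equation}\label{eqcount}
\text{there are at most }20^{2kK}\leq e^{6kK}\text{ roundings of level }K .
\end{equation}

Let $s_1,s_2,\dots$ be independent and uniform in $S$, and let $X_m=s_m\cdots s_1\in F$. Put $Y^K_0=0$ and $Y^K_t=s_t^{[K]}(Y^K_{t-1})$. By monotonicity $X_m(0)\leq Y^K_m$. By harmonicity the conditional mean of each increment of $Y^K$ lies in $[0,1/K]$. Subtracting these means we obtain a martingale $M^K$ with $M^K_0=0$ and
\begin{equation}\label{eqmart}
X_m(0)\leq M^K_m+m/K .
\end{equation}

\begin{lem}\label{lemchain}
Fix a rounding of level $2K$, where $K\leq\sqrt m$, and let $x>0$. With probability at least $1-e^{-x}$,
\[
M^{2K}_m-M^K_m\leq\Big(\frac{12x}K+4\Big)\sqrt m .
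\]
\end{lem}

\begin{proof}
Put $D_t=Y^K_t-Y^{2K}_t$ and $\Delta_t=D_t-D_{t-1}$, and let $d_t\in[0,1)$ be the fractional part of $D_t$. The idea is that $D_t$ can cross an integer only by a rounding error, which forces its quadratic variation to be small.

Let $n=\lfloor D_{t-1}\rfloor$, $y=Y^K_{t-1}$, $y'=Y^{2K}_{t-1}$ and $s=s_t$. From $y'+n\leq y\leq y'+n+1$ we get $s(y')+n\leq s(y)\leq s(y')+n+1$. Rounding up gives
\[
e:=D_t-n=d_{t-1}+\Delta_t\in[0,1+1/K].
\]
In particular $|\Delta_t|\leq2$. Let $V_t=d_t(1-d_t)\geq0$. If $e\leq1$ then $V_t=e(1-e)$, and in all cases $V_t\leq e(1-e)+3/K$. Expanding $e(1-e)$ we find
\[
\Delta_t^2\leq(1-2d_{t-1})\Delta_t+V_{t-1}-V_t+3/K .
\]
Write $\Delta_t=\xi_t+a_t$, where $a_t$ is the conditional mean. Then $|a_t|\leq1/K$, $|\xi_t|\leq3$ and $\sum_{t\leq m}\xi_t=M^K_m-M^{2K}_m$. We sum the last inequality over $t\leq m$, using $V_0=0$ and $\xi_t^2\leq2\Delta_t^2+2/K$. This gives
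\begin{equation}\label{eqQV}
\sum_t\xi_t^2\leq2\sum_t(1-2d_{t-1})\xi_t+\frac{10m}K .
\end{equation}

Let $\lambda=K/(12\sqrt m)\leq\frac1{12}$ and $c_t=-\lambda+8\lambda^2(1-2d_{t-1})$. Then $c_t$ depends only on $s_1,\dots,s_{t-1}$, and $|c_t|\leq2\lambda$, so $|c_t\xi_t|\leq\frac12$. Since $\exp(v-v^2)\leq1+v$ for $v\geq-\frac12$, the variable $\exp\sum_t(c_t\xi_t-c_t^2\xi_t^2)$ has mean at most $1$. Hence, with probability at least $1-e^{-x}$,
\[
x\geq\sum_t(c_t\xi_t-c_t^2\xi_t^2)\geq-\lambda\sum_t\xi_t-\frac{40\lambda^2m}K,
\]
where the second inequality follows from $c_t^2\leq4\lambda^2$ and \eqref{eqQV}. Dividing by $\lambda$ finishes the proof.
\end{proof}

\subsection{The bound for random words}

\begin{thm}\label{thmcircle}
There is $C=C(k)$ such that a random $w\in[F,F]$ of length $N$ satisfies $\Rc(w)\leq C\sqrt N\log N$ with probability $1-O(1/N)$.
\end{thm}

\begin{proof}
Let $A=\frac k2+3$. For each power of two $K\leq\sqrt m$ we apply Lemma \ref{lemchain} with $x=12kK+A\log m$ to every rounding of level $2K$. By \eqref{eqcount} the total probability of failure is $O(m^{-A}\log m)$.

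There are boundedly many roundings of level $1$, and their martingales have bounded increments. By Azuma's inequality they all satisfy $M^1_m\leq\sqrt m\log m$, outside an event of probability $O(m^{-A})$.

Let $K_*$ be the power of two in $(\sqrt m,2\sqrt m]$. We use \eqref{eqmart} at level $K_*$ and add up the estimates for the lower levels. With probability $1-O(m^{-A}\log m)$, every harmonic action satisfies
\begin{equation}\label{eqwalk}
X_m(0)\leq\sqrt m+\sqrt m\log m+\sum_{K=2^j\leq\sqrt m}\Big(144k+4+\frac{12A\log m}K\Big)\sqrt m\leq C_0\sqrt m\log m .
\end{equation}

It remains to pass to reduced words. The length $|X_t|$ changes by $\pm1$ and has drift at least $\frac12$. So it reaches $N$ in expected time at most $2N$, and by time $4N$ with probability at least $\frac12$. Hence $\mathbb P(|X_m|=N)\geq\frac1{8N}$ for some $m\in[N,4N]$. Conditioned on this event, $X_m$ is uniform among reduced words of length $N$. Therefore the proportion of such words which violate \eqref{eqwalk} for some harmonic action is $O(N^{1-A}\log N)$. By Theorem \ref{thmsharp} their proportion inside $[F,F]$ is $O(1/N)$. We conclude with Lemma \ref{lemharm}.
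\end{proof}

\section{Symplectic representations}\label{secsymplectic}

In this section we construct symplectic representations with large rotation numbers. We first prescribe the Maslov indices of a finite family of Lagrangians. We then attach these Lagrangians to a sparse random set of edges in a finite cover of the rose.

\subsection{Lagrangians with prescribed Maslov indices}
A \emph{tournament} on a finite set $I$ is an antisymmetric function $t$ on $I\times I$ with values $\pm1$ off the diagonal. The next proof uses the standard spin matrices with mixed commutation rules, as for example in \cite{Biane}.

\begin{lem}\label{lemtour}
For every tournament $t$ on $I$ there are real symmetric matrices $(A_i)_{i\in I}$ of a common size such that, for $i\neq j$, the matrix $A_i-A_j$ is invertible and $\sgn(A_i-A_j)=\frac14t(j,i)$.
\end{lem}

\begin{proof}
Let $I=\{1,\dots,\nu\}$ and let $\mathcal G$ be a graph on $I$. On $(\R^2)^{\otimes\nu}$ denote by $U_i$ and $V_i$ the matrices $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ acting on the $i$-th factor. Let $P_i$ be the product of $U_i$ with all the $V_j$ such that $j<i$ and $j$ is not adjacent to $i$. The $P_i$ are symmetric involutions, and $P_i$ and $P_iP_j$ have trace zero for $j\neq i$.

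If $i$ and $j$ are adjacent, then $P_i$ and $P_j$ commute and their four joint eigenspaces have equal dimensions. So $P_i-P_j$ has the eigenvalues $2,0,-2$ in the proportions $\frac14,\frac12,\frac14$. Otherwise they anticommute, and $P_i-P_j$ has the eigenvalues $\pm\sqrt2$ in equal proportions.

Put $B_i^{\mathcal G}=P_i+\frac i\nu\Id$. For $j<i$ the matrix $B_i^{\mathcal G}-B_j^{\mathcal G}$ is invertible. Its normalized signature is $\frac12$ if $i$ and $j$ are adjacent, and $0$ if they are not. Let $\mathcal G_\pm$ be the graph whose edges are the pairs $j<i$ with $t(j,i)=\pm1$. The matrices $A_i=B_i^{\mathcal G_+}\oplus(-B_i^{\mathcal G_-})$ have the required property.
\end{proof}

The second step is a ping-pong construction. Schottky groups of this kind are studied in \cite{BT} for positively ordered Lagrangians.

\begin{lem}\label{lempingpong}
Let $E$ be a finitely generated free group, let $I$ be the set of its basis elements and their inverses, and write $\bar\eta=\eta^{-1}$. Let $t$ be a tournament on $I$. Then there are a representation $\rho_E:E\to\Sp(2n,\R)$ and a function $q_E$ satisfying \eqref{eqq} for $\beta=\tau$ and $o=L_\infty$, such that for every word $\eta_1\cdots\eta_l$ in $I$
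\[
\Big|q_E(\eta_1\cdots\eta_l)-\frac18\sum_{i=1}^{l-1}t(\bar\eta_i,\eta_{i+1})\Big|\leq\frac12\,\#\{i\mid\eta_{i+1}=\bar\eta_i\}.
\]
\end{lem}

\begin{proof}
Let $L_\eta$ be the graph of the matrix $A_\eta$ given by Lemma \ref{lemtour}. The $L_\eta$ and $L_\infty$ are pairwise transverse. Choose small compact neighbourhoods $O_\eta$ of the $L_\eta$ such that, for $\eta\neq\eta'$, any $L\in O_\eta$ and $L'\in O_{\eta'}$ are transverse to each other and to $L_\infty$, and satisfy $\tau(L_\infty,L,L')=\frac14t(\eta,\eta')$.

Let $\rho_E(\eta)$ act by the scalar $T$ on $L_\eta$ and by $T^{-1}$ on $L_{\bar\eta}$. For large $T$ it maps $L_\infty$, and every $O_{\eta'}$ with $\eta'\neq\bar\eta$, into $O_\eta$. So a reduced word beginning with $\eta$ maps $L_\infty$ into $O_\eta$.

Choose $q_E$ as in \eqref{eqq}. After adding a homomorphism we may assume that it vanishes on $I$. Let $\gamma\gamma'$ be a reduced product, where $\gamma$ ends with $\eta$ and $\gamma'$ begins with $\eta'$. Then
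\[
q_E(\gamma\gamma')-q_E(\gamma)-q_E(\gamma')=-\tfrac12\tau(\gamma^{-1}L_\infty,L_\infty,\gamma'L_\infty)=\tfrac18t(\bar\eta,\eta').
\]
This proves the lemma for reduced words. In general we cut the word wherever $\eta_{i+1}=\bar\eta_i$, and use $D(q_E)\leq\frac12$.
\end{proof}

\subsection{From marked graphs to representations}
Let $w$ be a nontrivial cyclically reduced word. For a reduced word $u$, let $n_w(u)$ be the number of positions, modulo $|w|$, at which $u$ occurs in the periodic word $\cdots www\cdots$. Thus $\sum_{|u|=\ell}n_w(u)=|w|$ for every $\ell\geq0$.

\begin{definition}
For $0<\theta\leq1$ and a function $f:F\to\R$ of at most linear growth we put
\[
\Psi_{\theta,f}(w)=\sum_{u\in F}\theta^2(1-\theta)^{|u|}f(u)\,n_w(u).
\]
We say that $f$ is \emph{odd} if $f(u^{-1})=-f(u)$.
\end{definition}

If the letters of $\cdots www\cdots$ are marked independently with probability $\theta$, then $\Psi_{\theta,f}(w)$ is the expected sum of $f$, per period, over the gaps between consecutive marked letters.

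\begin{prop}\label{propreal}
Let $w\in[F,F]$ be nontrivial and cyclically reduced, let $0<\theta<1$, and let $f:F\to[-1,1]$ be odd. Then $|\Psi_{\theta,f}(w)|\leq8\Rs(w)$.
\end{prop}

\begin{proof}
Fix $\Lambda\geq1$. By residual finiteness, $F$ has a finite quotient $X$ whose Cayley graph has girth greater than $2\Lambda+4$. Mark each edge of this graph independently with probability $\theta$. Let $I$ be the set of oriented marked edges and let $E$ be the free group on the marked edges.

We choose a random tournament $t$ on $I$. Let $\eta\neq\eta'$. If a reduced path of length at most $\Lambda$ leads from the origin of $\eta$ to the origin of $\eta'$, then it is unique. In this case we choose $t(\eta,\eta')=\pm1$ with mean $f(u)$, where $u$ is the label of the path. Otherwise we choose it with mean $0$. This is compatible with antisymmetry because $f$ is odd. For each of the finitely many outcomes, fix $\rho_E$ and $q_E$ as in Lemma \ref{lempingpong}.

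For $v\in X$ and $g\in F$, let $\pi(v,g)\in E$ be the product of the marked edges met by the path which starts at $v$ and has label $g$. Then $\pi(v,gh)=\pi(v,g)\pi(vg,h)$. So the formula
\[
(\rho(g)\xi)(v)=\rho_E(\pi(v,g))\,\xi(vg)
\]
defines a symplectic representation of $F$ on the space of maps $\xi:X\to\R^{2n}$. The function
\[
q(g)=\frac1{|X|}\sum_{v\in X}q_E(\pi(v,g))
\]
satisfies \eqref{eqq} for $\rho$, with the base Lagrangian $\bigoplus_vL_\infty$. Hence $\lim q(w^M)/M$ has absolute value at most $\Rs(w)$.

We compute the mean of $q_E(\pi(v,w^M))$ with Lemma \ref{lempingpong}. Consider two consecutive marked edges $\eta_i,\eta_{i+1}$ along the path, separated by a gap with label $u$. A subpath with at most $\Lambda+2$ edges is embedded. So a given subpath with $|u|\leq\Lambda$ is such a gap with probability $\theta^2(1-\theta)^{|u|}$. In that case $\eta_{i+1}\neq\bar\eta_i$, and $t(\bar\eta_i,\eta_{i+1})$ has conditional mean $f(u)$.

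A longer gap begins with $\Lambda+1$ distinct unmarked edges. The expected number of longer gaps is therefore at most $M|w|(1-\theta)^{\Lambda+1}$, and each contributes at most $\frac18+\frac12<1$. Averaging over $v$, dividing by $M$ and letting $M\to\infty$, we obtain
\[
\frac18\Big|\sum_{|u|\leq\Lambda}\theta^2(1-\theta)^{|u|}f(u)\,n_w(u)\Big|\leq\Rs(w)+|w|(1-\theta)^{\Lambda+1}.
\]
Now let $\Lambda\to\infty$.
\end{proof}

\subsection{The bound for all words}
We write an arbitrary quasimorphism as a sum, over dyadic scales, of functions of the form $\Psi_{\theta,f}$.

\begin{thm}\label{thmlog}
Every nontrivial $w\in[F,F]$ satisfies
\[
\scl(w)\leq96\Big\lceil\log_2\frac{2|w|}{\scl(w)}\Big\rceil\Rs(w)\leq96\,(\log_2|w|+3)\,\Rs(w).
\]
\end{thm}

\begin{proof}
We may assume that $w$ is cyclically reduced. Let $\psi$ be homogeneous with $D(\psi)\leq1$. Given a reduced word $u$, mark its letters independently with probability $\theta$, and write $u=u_0s_1u_1\cdots s_ju_j$, where the $s_i$ are the marked letters. Put
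\[
T_\theta(u)=\E\Big[\sum_{i=0}^j\psi(u_i)+\sum_{i=1}^j\psi(s_i)\Big].
\]
The function $T_\theta$ is odd, and the defect bound gives
\begin{equation}\label{eqT}
|\psi(u)-T_\theta(u)|\leq2\,\E[j]=2\theta|u| .
\end{equation}

Let $u=w^M$. The expected contribution of the marked letters is zero, since each letter occurs in $w$ as often as its inverse. The two outer pieces $u_0$ and $u_j$ have bounded expected length. Therefore
\[
\lim_{M\to\infty}T_\theta(w^M)/M=\Psi_{\theta,\psi}(w)=:\Sigma(\theta).
\]
We have $\Sigma(1)=0$, and $|\psi(w)-\Sigma(\theta)|\leq2\theta|w|$ by \eqref{eqT}. In particular $2\scl(w)\leq2|w|$.

Let $\theta\leq\frac12$ and $\theta'=\theta/(1-\theta)\leq2\theta$. A marking of density $2\theta$ is obtained from one of density $\theta$ by marking each remaining letter with probability $\theta'$. It follows that
\[
\Sigma(\theta)-\Sigma(2\theta)=\Psi_{\theta,f}(w),\qquad\text{where }f=\psi-T_{\theta'} .
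\]
The function $f$ is odd, and $|f(u)|\leq4\theta|u|$ by \eqref{eqT}. We have $\Psi_{\theta,f}=\Psi_{\theta/2,f'}$ for the odd function
\[
f'(u)=4\Big(\frac{1-\theta}{1-\theta/2}\Big)^{|u|}f(u).
\]
Since $1-\theta\leq(1-\theta/2)^2$, we get $|f'(u)|\leq16\,\theta|u|e^{-\theta|u|/2}\leq32/e<12$. Proposition \ref{propreal} now gives $|\Sigma(\theta)-\Sigma(2\theta)|\leq96\Rs(w)$.

We sum this over $\theta=2^{-1},\dots,2^{-J}$ and take the supremum over $\psi$. By \eqref{eqbav},
\[
2\scl(w)\leq96J\,\Rs(w)+2^{1-J}|w|\qquad\text{for every }J\geq1 .
\]
For $J=\lceil\log_2(2|w|/\scl(w))\rceil$ the last term is at most $\scl(w)$. This proves the first inequality. The second follows from $\scl(w)\geq\frac12$ \cite{DH}.
\end{proof}

\subsection{The bound for random words}
For a random word a single scale is enough. The reason, already used in \cite{CWran}, is that a long subword and its inverse do not both occur.

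\begin{thm}\label{thmsprandom}
There is $c=c(k)>0$ such that a random $w\in[F,F]$ of length $N$ satisfies $\Rs(w)\geq c\scl(w)$ with probability $1-O(1/N)$.
\end{thm}

\begin{proof}
Let $L=\big\lceil(\frac k2+3)\log N/\log(2k-1)\big\rceil$. In a reduced word, occurrences of $u$ and $u^{-1}$ cannot overlap. So a uniform reduced word of length $N$ contains both a word of length $L$ and its inverse with probability at most $N^2(2k-1)^{-L}$. By Theorem \ref{thmsharp}, a random $w\in[F,F]$ contains no such pair with probability $1-O(1/N)$. We assume that this is the case.

Write $w=vw'v^{-1}$ as a reduced product with $w'$ cyclically reduced. Then $|v|<L$, so $|w'|\geq N-2L$. For $|u|\geq L$ put $f(u)=1$ if $u$ is a subword of $w'$, and $f(u)=-1$ if $u^{-1}$ is a subword of $w'$. Put $f(u)=0$ in all other cases. This is a well defined odd function.

Let $\ell\geq L$. Among the $|w'|$ occurrences of words of length $\ell$ in $\cdots w'w'\cdots$, all but at most $\ell$ lie inside one copy of $w'$. Hence $\sum_{|u|=\ell}f(u)n_{w'}(u)\geq|w'|-2\ell$. With $\theta=1/L$ we obtain
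\[
\Psi_{\theta,f}(w')\geq\sum_{\ell\geq L}\theta^2(1-\theta)^\ell(|w'|-2\ell)\geq\theta(1-\theta)^L|w'|-2\geq\frac{N-2L}{4L}-2 .
\]
By Proposition \ref{propreal}, $\Rs(w)=\Rs(w')$ is at least a positive constant times $N/\log N$ when $N$ is large. We conclude with Theorem \ref{thmCW}.
\end{proof}

\section{Discussion about the bounds}\label{secdiscussion}

Theorems \ref{thmCW}, \ref{thmcircle} and \ref{thmsprandom} show that, for a random $w\in[F,F]$ of length $N$, with probability tending to one
\[
\Rc(w)=O(\sqrt N\log N),\qquad\Rs(w)\asymp\Rh(w)\asymp\scl(w)\asymp\frac N{\log N}.
\]
In particular the infimum of $\Rc/\scl$ over nontrivial words is zero. We do not know the exact order of $\Rc(w)$ for random $w$.

For Hermitian groups, Theorems \ref{thmgap} and \ref{thmlog} give for all large $N$
\[
\frac1{192\,(\log_2N+3)}\leq\min_{\substack{w\in[F,F]\\0<|w|\leq N}}\frac{\Rh(w)}{2\scl(w)}\leq\frac34+o(1),
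\]
and the same holds for $\Rs$. Whether this minimum tends to zero remains open. The logarithm enters our proof because each dyadic scale is realized by a different representation, and a single representation serving all scales would remove it.

\end{document}
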